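\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\bfC{\mathbf C}
\newcommand\bfP{\mathbf P}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cZ{\mathcal Z}
\newcommand\eu{\operatorname{eu}}
\newcommand\pr{\operatorname{pr}}

\begin{document}
\title{Component types of reduced curves of torus type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oka classified the reducible sextics of torus type $(2,3)$. We consider
reduced curves of torus type $(p,q)$ and degree $d=pq$, for coprime $p,q$,
which are not unions of concurrent lines. Such a curve has at most $d/2+1$
components. For even $d$ this bound is sharp, and we describe the extremal
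curves. With at most finitely many exceptions $(p,q)$, the maximal number of
components is $d/\ell+\ell-1$, where $\ell$ is the least prime factor of $d$.
\end{abstract}
\maketitle

\section{Introduction and statement of the result}

In \cite{Oka}, Oka listed the singularities and the component types of the
reducible sextics of torus type. His lists show that such a sextic has at
most four components, unless it consists of six concurrent lines. In this
note we extend this part of the classification to curves of torus type
$(p,q)$. We make no assumption on the singularities.

Let $2\le p<q$ be coprime integers, put $d=pq$, and let $\ell$ be the least
prime factor of $d$. A complex plane curve \emph{of torus type $(p,q)$} is a curve
\[
C:\quad f(x,y,z)^q-g(x,y,z)^p=0,
\]
where $f,g$ are forms of degrees $p,q$. (The usual plus sign is obtained by
rescaling $g$.) We assume that $C$ is reduced, so that $f$ and $g$ are
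coprime. The points $f=g=0$ are called \emph{inner}. We write $r$ for the
number of irreducible components of $C$. The list of their degrees is
\emph{the component type}; in it, $a^k$ stands for $k$ entries equal to $a$.

\subsection{The maximal number of components}

\begin{Theorem}\label{main}
There is an absolute constant $q_0$ with the following property. Assume that
$C$ is not a union of concurrent lines.
\begin{enumerate}
\item For every $(p,q)$ we have $r\le d/2+1$.
\item If $d$ is even, or $p=3$, or $q\ge q_0$, then
\[
r\le \frac d\ell+\ell-1 .
\]
The value $d/\ell+\ell-1$ is attained for every $(p,q)$.
\item Assume that $d$ is even or $q\ge q_0$, and that $r=d/\ell+\ell-1$.
Then, in suitable affine coordinates, $C$ is a union of fibres of a
polynomial of degree $\ell$ or $d/\ell$.
\item If $d$ is even and $r=d/2+1$, then $C$ has one of the following affine
equations, and each of the listed component types occurs.
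\begin{enumerate}
\item Type $\{1^2,2^{d/2-1}\}${\rm :} $xy\prod_{i=1}^{d/2-1}(xy-c_i)=0$.
\item Type $\{1^q,q\}$, only for $p=2${\rm :} $P(P-1)=0$, where $P=0$
consists of $q$ distinct lines, not all parallel.
\item Type $\{1^{q-1},a,q+1-a\}$ with $2\le a\le q-1$, only for $p=2${\rm :}
$P(P-1)=0$, where $P=\alpha(x)\beta(x)y+\phi(x)$. Here $\alpha,\beta$ are
square-free of degrees $a-1,\ q-a$, and $\deg\phi\le q$,
$\alpha\mid\phi$, $\beta\mid\phi-1$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

For sextics, (4) gives the four-component curves of \cite{Oka}. It also gives
two families which are missing from Theorem 2 of the arXiv version of that
paper; see Example \ref{sextics}.

We expect (2) to hold for every $(p,q)$. Our proof leaves out finitely many
pairs with $d$ odd and $p\ge5$, and we have not computed $q_0$. We do not
attempt to list the configurations of singularities for general $(p,q)$.

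\subsection{Primitive curves}
A pencil is \emph{primitive} if its general member is irreducible. We call
$C$, with its given equation, primitive if the pencil spanned by $f^q$ and
$g^p$ is primitive. The main work is to bound $r$ in this case.

\begin{Theorem}\label{prim}
Assume that $C$ is primitive.
\begin{enumerate}
\item We have $r\le q+\lceil (p-1)^2/2\rceil$. If $p=2$, then $r\le q$.
\item If $q\ge q_0$, then $r\le\max\{q,\ p+2q/3\}$.
\end{enumerate}
For every $(p,q)$ there is a primitive curve with $r=q$. Hence $q$ is the
exact maximum when $p=2$, and when $q\ge\max\{q_0,3p\}$.
\end{Theorem}

Sextics with simple singularities have been enumerated by lattice theory
\cite{Yang,Shimada,AD}, a method special to degree six. For the type $(2,5)$,
inner singularities and some reducible curves are studied in \cite{Kaw,KO}.
Theorem \ref{prim} is an analogue of Stein's inequality for polynomials
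\cite{Stein}, which corresponds to $p=1$. The bound $d^2-1$ for the total
order of reducibility of an arbitrary primitive pencil \cite{Lor,Vis,BC}
says nothing about a single member.

\section{Preliminaries}

\subsection{The pencil}
Put $t=f^q/g^p$ and $n=p+q-2$. Let $\pi:X\to\bfP^2$ be the successive blow-up
of the base points of the pencil, so that $t:X\to\bfP^1$ is a morphism. Its
fibres have the class
\[
F=dH-\sum_j\mu_j\cE_j .
\]
Here $H$ is the class of a line, $\cE_j$ is the total transform of the $j$-th
base point (proper or infinitely near), and $\mu_j\ge1$. An exceptional curve
$E$ is \emph{dicritical} if $k_E:=E\cdot F>0$. Every exceptional $(-1)$-curve
is dicritical, so $K_X\cdot E\ge0$ for the other exceptional curves.

Let $\delta$ be the number of dicritical curves. Along a dicritical curve $E$
the function $t$ has order $0$. So $f$ and $g$ have orders $pa_E$ and $qa_E$
for an integer $a_E\ge1$. Intersecting the total transform of $f=0$ with $F$
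gives
\begin{equation}\label{weight}
\sum_E a_Ek_E=d .
\end{equation}

For a primitive pencil, let $r_c$ be the number of components of the member
with parameter $c$, and put $\rho=\sum_{c\in\bfP^1}(r_c-1)$. The next lemma
goes back to Stein and Kaliman \cite{Stein,Kal}.

\begin{Lemma}\label{stein}
A primitive pencil with $\delta$ dicritical curves has $\rho\le\delta-1$.
\end{Lemma}

\begin{proof}
Consider the divisors on $\bfP^2$ which are supported on the reducible
members and have degree $0$ in each member. They form a group of rank $\rho$.
To such a divisor $\operatorname{div}\phi$ we assign the orders $v_E(\phi)$
along the dicritical curves. They satisfy $\sum k_Ev_E(\phi)=0$. If all of
them vanish, then $\phi$ is constant on the general fibre. Its divisor is
then a combination of members, hence zero.
\end{proof}

\subsection{The cyclic covering}
In this subsection the pencil is primitive, but $C$ need not be reduced. Put
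$\rho^*=\sum_{c\ne0,\infty}(r_c-1)$.

The group $G$ of $p$-th roots of unity acts freely on the smooth surface
$S=\{f=1\}\subset\bfC^3$. On $S$ we have $t=g^{-p}$. Since $\gcd(p,q)=1$, the
group $G$ permutes the curves
\[
T_c=\{f=1,\ g=c\},\qquad c\ne0,
\]
freely. Each $T_c$ maps isomorphically onto the member $t=c^{-p}$ with its
inner points removed. In particular, the general $T_c$ is smooth and
irreducible, and $S$ is connected.

\begin{Proposition}\label{cover}
We have $\rho^*+1\le q+\lceil(p-1)^2/2\rceil$. If $f$ does not involve $z$,
then $\rho^*+1\le q$.
\end{Proposition}

\begin{proof}
For a representation $V$ of $G$, let $V'$ be the subspace on which each
$\zeta\in G$ acts as multiplication by $\zeta$. Let $\nu$ be the largest
dimension of a subspace of $H_2(S,\bfC)'$ on which the Hermitian intersection
form is negative definite.

Let $\bar S\supset S$ be an equivariant resolution of the normalization of
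$X$ in $\bfC(S)$. Then $g:\bar S\to\bfP^1$ is a morphism with connected
fibres. A curve in $\bar S\setminus S$ on which $g$ is not constant lies over
a dicritical curve $E$. Let $h$ be the number of free $G$-orbits of such
curves. A curve in a free orbit maps birationally onto $E$. Thus $t|_E$ is a
$p$-th power, and $p\mid k_E$. By \eqref{weight} and Lemma \ref{stein},
\begin{equation}\label{h}
\rho^*+1\le\delta\le pq-(p-1)h .
\end{equation}

For each $c\ne0,\infty$ with $r_c>1$, choose one fibre of $g$ over $t=c$.
Take all its components except one of those which meet $S$. These curves and
their translates span a space $V$, which is negative definite by Zariski's
lemma. We have $\dim V'=\rho^*+m$, where $m$ is the number of chosen curves
lying in $\bar S\setminus S$.

Orthogonality to the components of $\bar S\setminus S$ imposes at most $m+h$
conditions on $V'$. Indeed, an orbit gives at most one condition, and it
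gives none if it is not free or if it lies in other fibres. A class
orthogonal to all these components comes from $H^2_c(S)=H_2(S)$. Hence
$\rho^*-h\le\nu$. Together with \eqref{h} this gives
\begin{equation}\label{nu}
\rho^*+1\le q+\frac{p-1}p(\nu+1).
\end{equation}
If $f$ does not involve $z$, then $S$ is the product of an affine curve and
$\bfC$, so $\nu=0$. This proves the second assertion.

In general, perturb $f$ to a form $f_1$ defining a smooth curve. Any given
relatively compact invariant open subset of $S$ embeds equivariantly in the
smooth surface $S_1=\{u^p=f_1\}\subset\bfP^3$, if $f_1$ is close enough to
$f$. The classes in $H^2(S_1)'$ are primitive, so $\nu\le\dim H^{1,1}(S_1)'$
by the Hodge--Riemann relations. By Griffiths' description of primitive
cohomology \cite{Gri}, this is the dimension of the part of degree $2p-4$, or
dually $p-2$, of the Jacobian ring of $f_1$. Thus $\nu\le\binom p2$. Now
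\eqref{nu} gives $\rho^*+1<q+(p-1)^2/2+1$.
\end{proof}

As $q\ge p+1$, we have
\begin{equation}\label{half}
q+\lceil(p-1)^2/2\rceil\le d/2\quad\text{if }p\ge3,
\end{equation}
while the left side equals $d/2+1$ if $p=2$.

\subsection{The space curve}
Choose integers $i,j$ with $ip+jq=1$. On the cone over $C$ put $u=f^ig^j$,
with $u=0$ where $f=g=0$. Then $u$ is homogeneous of degree $1$, and $u^p=f$,
$u^q=g$. Its graph is the curve
\[
\Gamma=\{u^p=f,\ u^q=g\}\subset\bfP^3 .
\]
The projection $\pr$ from $O=(0:0:0:1)$ maps $\Gamma$ bijectively onto $C$. A
component $B$ of $C$ lifts to a component $\Gamma_B$ of the same degree. If
$B$ is a line or a conic, then $u|_B$ is the restriction of a linear form. In
particular, a line in $C$ has exactly one inner point.

\begin{Lemma}\label{lines}
Either all lines in $C$ pass through one inner point, or there is a linear
form $w$ with $u=w$ on all of them. If $C$ is primitive and $r>q$, then $C$
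contains at most $p$ lines.
\end{Lemma}

\begin{proof}
If the first alternative fails, two lines $L_1,L_2$ meet at a point $P$ which
is not inner. Let $w$ be the linear form equal to $u$ on both. On a line
$L\subset C$ not through $P$, the form $u-w$ has two zeros. The function
$f^ig^j-w$ is regular at $P$ and vanishes on $L_1\cup L_2$. So on a line
through $P$ the form $u-w$ has a double zero. In both cases $u=w$ on $L$.

Assume that $C$ is primitive and contains more than $p$ lines. In the second
alternative we get $f=w^p$, against primitivity. In the first, let the common
point be $(0:0:1)$. On each line $u$ is independent of $z$, so
$\partial f/\partial z$ vanishes there. Hence $f$ does not involve $z$, and
$r\le q$ by Proposition \ref{cover}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use Theorem \ref{prim}, which is proved independently in Section 4.

\subsection{The bounds}
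If $d=ab$ with $a,b>1$, then
\begin{equation}\label{ab}
a+b\le d/\ell+\ell\le d/2+2,
\end{equation}
and the first inequality is strict unless $\{a,b\}=\{\ell,d/\ell\}$.

Assume first that $C$ is primitive. Theorem \ref{prim} and \eqref{half} give
$r\le d/2$. If $q\ge q_0$, they give $r<p+q-1\le d/\ell+\ell-1$. If $p=3$ and
$q$ is odd, they give $r\le q+2=d/\ell+\ell-1$. So the bounds hold, and $C$
does not satisfy the hypotheses of (3) or (4).

Assume that $C$ is not primitive. By Stein factorization $t=\Phi(\tau)$,
where $\tau$ defines a primitive pencil of degree $e$, and $\Phi$ has degree
$s=d/e\ge2$. As $C$ is reduced, it is a union of $s$ distinct reduced members
of $\tau$. It is not a union of concurrent lines, so $e\ge2$. The two pencils
have the same dicritical curves, and $s$ divides each $k_E$. By
\eqref{weight} we have $\delta\le e$. Hence
\begin{equation}\label{comp}
r\le s+\rho(\tau)\le s+e-1\le d/\ell+\ell-1 .
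\end{equation}
This proves the bounds in (1) and (2). Sharpness is shown in Example
\ref{sharp}.

\subsection{The case of equality}
Assume that equality holds throughout \eqref{comp}. Then
$\{s,e\}=\{\ell,d/\ell\}$, $\rho(\tau)=e-1$, and $C$ contains all reducible
members of $\tau$.

The \emph{multiplicity} of a member is the largest $m$ such that its equation
is an $m$-th power. Distinct members of $\tau$ have coprime multiplicities,
by primitivity. It is classical that at most two multiplicities exceed $1$.
Otherwise a nontrivial finite quotient of a triangle group would give a
connected unramified covering of the complement of the inner points, which is
simply connected.

Both $f^q$ and $g^p$ are products of members of $\tau$. Therefore $p$ and $q$
are sums of numbers $e/m$, where $m$ runs over the multiplicities. As
$\gcd(p,q)=1$, the least common multiple of the multiplicities is $e$.

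Suppose that there are two multiple members. Then $\tau$ is itself a
primitive torus pencil of some type $(p',q')$ with $p'q'=e\ge6$. Its
reducible members are reduced, so $\rho(\tau)=\rho^*(\tau)$. Proposition
\ref{cover} and \eqref{half} give $e\le e/2+1$, which is absurd.

So there is one multiple member, and we may take it to be $z^e$. Thus $C$ is
a union of $s$ fibres of a polynomial $P(x,y)$ of degree $e$. This proves
(3). One of $f,g$ is prime to $z$, hence a product of members. So $e\mid p$
or $e\mid q$.

\subsection{Extremal curves of even degree}
Let $d$ be even. If $e=2$, then $P$ has a reducible fibre and is not a
polynomial in one linear form. So we may take $P=xy$, which is case (a).

Otherwise $e=d/2$ divides $p$ or $q$, so $p=2$ and $e=q$. We may write
$C=\{P(P-1)=0\}$. Let $\lambda$ be the number of lines in $C$. There are
$q+1$ components of total degree $2q$, so
\begin{equation}\label{count}
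\sum_{\deg B\ge2}(\deg B-2)=\lambda-2 .
\end{equation}
Note that the equation of a component of one fibre is constant on each line
of the other fibre, because it has no zero there.

1. Assume that $C$ contains two lines which are not parallel. Then the union
of all its lines is connected in $\bfC^2$, so it lies in one fibre, say
$P=0$. Every component of $P=1$ therefore has degree at least $\lambda$. If
$\lambda=2$, then \eqref{count} shows that $P=1$ consists of conics, which is
impossible as $q$ is odd. So $\lambda\ge3$, and \eqref{count} shows that
$P=1$ is irreducible. Then $P=0$ has $q$ components. This is case (b).

2. Assume that all lines in $C$ are of the form $x=\text{const}$. Let
$\alpha(x)$ and $\beta(x)$ be the products of the lines in $P=0$ and in
$P=1$. Let their degrees be $\lambda_0$ and $\lambda_1$. Since $P$ involves
$y$, both fibres have nonlinear components.

If $M(x,y)=0$ is a nonlinear component of $P=1$, then $y\alpha$ divides
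$M(x,y)-M(x,0)\ne0$. So $\deg M\ge\lambda_0+1$. Likewise, a nonlinear
component of $P=0$ has degree at least $\lambda_1+1$. Applying \eqref{count}
to one such component from each fibre shows that these inequalities are all
equalities. Hence $\lambda_0,\lambda_1\ge1$. Up to constant factors, the
nonlinear components of $P=1$ have the form $\alpha y+\psi(x)$, and those of
$P=0$ have the form $\beta y+\psi(x)$.

Put $k=\deg_yP$. The coefficient of $y^k$ in $P$ is proportional both to
$\alpha\beta^k$ and to $\beta\alpha^k$. Since $\alpha,\beta$ are coprime and
nonconstant, $k=1$. This is case (c).

Conversely, $P(P-1)=(P-\frac12)^2-\frac14$ is of torus type $(2,q)$ whenever
$\deg P=q$. In case (b) the fibre $P=1$ is irreducible, because its
components have degree at least $q$. In case (c), any coprime square-free
$\alpha,\beta$ admit a suitable $\phi$, and the component type is evident.
Case (a) occurs in the next example. \qed

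\subsection{Examples}

\begin{Example}\label{sharp}
If $\ell\mid p$, put $f=(x^\ell+y^\ell+z^\ell)^{p/\ell}$ and $g=z^q$. Then
\[
f^q-g^p=\prod_{\zeta^{d/\ell}=1}\bigl(x^\ell+y^\ell+(1-\zeta)z^\ell\bigr).
\]
This curve consists of $\ell$ lines and $d/\ell-1$ smooth curves of degree
$\ell$. If $\ell\mid q$, exchange the roles of $f$ and $g$.
\end{Example}

\begin{Example}\label{sextics}
We use the notation of \cite{Oka} for singularities. The sextic
\[
(xy+z^2)^3-z^6=0
\]
belongs to case (a). It has type $\{1,1,2,2\}$ and configuration
$[2B_{3,6},A_1]$. The sextic
\[
P(P-z^3)=0,\qquad P=xy(x-z),
\]
belongs to case (b) and has type $\{1,1,1,3\}$. At $(0:1:0)$ the cubic has a
node whose tangents are two of the lines. At $(1:0:0)$ the third line is a
flex tangent. So the configuration is $[C_{6,6},A_5,2A_1]$. Neither
combination of type and configuration appears in Theorem 2 of \cite{Oka}.
\end{Example}

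\section{Proof of Theorem \ref{prim}}

In this section $C$ is primitive and $r\ge2$.

\subsection{The first assertion}
The general bound in (1) is contained in Proposition \ref{cover}. Suppose
that $p=2$ and $r=q+1$. By the same proposition, the conic $f=0$ is smooth.
By Lemma \ref{lines} and a count of degrees, $C$ consists of two lines
$L_1,L_2$ and $q-1$ conics.

Each $L_i$ is tangent to $f=0$ at its inner point $P_i$, so $P_1\ne P_2$.
Hence $u=w$ on both lines for a linear form $w$, and $L_1\cup L_2=\{f=w^2\}$.
On a conic component $B$ we have $u=w'$ for a linear form $w'$, and
$B=\{f=w'^2\}$.

A zero of $w+w'$ on $L_i$ lies on $B$. At this point $w=u=w'$, so $w=w'=0$.
Thus $w'$ vanishes at $P_1$ and $P_2$, and it is proportional to $w$. It
follows that $t$ is a function of $w^2/f$. This contradicts primitivity, and
(1) is proved.

\subsection{Components of bounded degree}
We use the derivation
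\[
\xi(\phi)=\det\frac{\partial(f,g,\phi)}{\partial(x,y,z)} .
\]
It raises degrees by $n-1$ and annihilates $f$ and $g$. So it is tangent to
the cone over each component of $C$, and $\xi(u)=0$ there. It is also a
nowhere vanishing vector field on the general curve $T_c$.

\begin{Proposition}\label{small}
For every $\Delta$ there is a constant $c_\Delta$, independent of $p$ and
$q$, with the following property. If $q>c_\Delta$, then the components of $C$
of degree at most $\Delta$ have total degree at most $n+c_\Delta$.
\end{Proposition}

\begin{proof}
Let $\cH$ be the set of irreducible curves of degree at most $\Delta$ in
$\bfP^3\setminus\{O\}$ on which $\pr$ is injective. It is a constructible
subset of a finite union of Chow varieties, which we embed in a projective
space. Call two members of $\cH$ \emph{compatible} if they have the same
projection, or if $\pr$ is injective on their union.

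Compatibility is a constructible condition. It is also preserved under limits
inside $\cH\times\cH$. Indeed, if the limit curves have distinct projections,
each common point of these projections is a limit of common points of the
nearby projections. Those lift to common points of the space curves. Hence
compatibility is defined in $\cH\times\cH$ by bihomogeneous equations of some
bidegree $(a,a)$, where $a$ depends only on $\Delta$.

The curves $\Gamma_B$ with $\deg B\le\Delta$ are pairwise compatible. Let
$\cZ\subset\cH$ be the common zero set of all forms of degree $a$ which vanish
at these points of $\cH$. A form of bidegree $(a,a)$ vanishing at all pairs
$(\Gamma_B,\Gamma_{B'})$ vanishes on $\cZ\times\cZ$, as one sees one variable
at a time. So all members of $\cZ$ are pairwise compatible.

The possible sets $\cZ$ are parametrized by finitely many Grassmannians,
which depend only on $\Delta$. The sets and maps defined below therefore vary
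in constructible families. In such a family, each subset of $\bfP^2$ or its
complement lies in a curve of bounded degree. Also, each map with dense
domain agrees with a rational map of bounded degree off a curve of bounded
degree. Let $c$ be a common bound; it depends only on $\Delta$.

For $i=1,2$, let $M_i\subset\bfP^2$ be the set of points lying on at least
$i$ distinct curves $\pr(\Gamma')$ with $\Gamma'\in\cZ$. If $M_1$ is not
dense, the total degree in question is at most $c$. Otherwise there are two
cases.

(i) $M_2$ is dense. By compatibility, the union of the members of $\cZ$ has
exactly one point over each point of $M_2$. This gives a rational section of
$\pr$, that is, a homogeneous rational function $w$ of degree $1$.

(ii) $M_2$ is not dense. We send a point of $M_1\setminus M_2$ to the unique
projected curve through it. This map is not constant. So some ratio of its
coordinates is a nonconstant rational function $w$ of degree $0$.

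In both cases $w=w_1/w_2$ with forms of degree at most $c$. Leave aside
components of total degree at most $c$. On each remaining component $B$ of
degree at most $\Delta$, we have $w=u$ in case (i), and $w$ is constant in
case (ii). Hence $\xi(w)=0$ on $B$. So these components lie on the curve
$w_2\xi(w_1)-w_1\xi(w_2)=0$, whose degree is at most $n+2c$.

It remains to show that $\xi(w)$ is not identically zero when $q>c$. Suppose
that it is. Put $w_0=w^p/f$ in case (i) and $w_0=w$ in case (ii). Then $w_0$
is constant on the general member of the pencil, so it is a rational function
of $t$. It is a quotient of forms of degree at most $pc<d$, hence constant.
This is false in case (ii). In case (i) it makes $f$ a $p$-th power, against
primitivity. We take $c_\Delta=3c$.
\end{proof}

\subsection{Components of large degree}
We show that most components of large degree would have large genus. Their
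lifts would then lie on surfaces of bounded degree, and such components are
few.

For a component $B$, regarded as a curve on $X$, let $b$ be its degree and
$\gamma(B)$ its geometric genus. Put
\[
R=K_X+3H=\sum_j\cE_j,\qquad \kappa=\frac{R\cdot F}d=\frac1d\sum_j\mu_j,
\]
\[
Q(B)=-B^2,\qquad \theta(B)=K_X\cdot B-2\gamma(B)+2 .
\]
Zariski's lemma and adjunction give $0<Q(B)\le\theta(B)$. By the Hodge index
theorem, the intersection form is negative semidefinite on $F^\perp$. We
write $\eu$ for the topological Euler characteristic.

\begin{Lemma}\label{euler}
We have $\sum_B\theta(B)\le8q\kappa$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be the genus of the general fibre, and put
\[
\sigma=\gamma-1-\sum_B(\gamma(B)-1).
\]
The fibre over $t=1$ consists of the curves $B$ and of exceptional curves $E$
with $K_X\cdot E\ge0$. So $\sum_B\theta(B)\le2\sigma$.

Contract the non-dicritical exceptional curves; that is, pass to the
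normalized graph of $t$. The fibre $\bar C$ over $1$ is then reduced, of
arithmetic genus $\gamma$. So the $\delta$-invariants of its singular points
add up to $\sigma$. A point with $m$ branches has $\delta$-invariant at least
$m-1$, whence $\eu(\bar C)\ge2-2\gamma+\sigma$. At most $\sum k_E$ points of
$\bar C$ lie over inner points, and the general fibre has exactly this number.

Put $U=\bfP^2\setminus\{fg=0\}$, and let $U_c$ be the fibres of
$t:U\to\bfC^*$. We have shown that $\eu(U_1)-\eu(U_{\rm gen})\ge\sigma$. For a
morphism of a smooth affine surface onto a smooth curve with irreducible
general fibre, no fibre has smaller Euler characteristic than the general one
(Suzuki \cite{Suz}; see also \cite{Gur}). Since $\eu(\bfC^*)=0$, we get
\[
\eu(U)=\sum_c\bigl(\eu(U_c)-\eu(U_{\rm gen})\bigr)\ge\sigma .
\]

Let $A\subset X$ be the reduced strict transform of $f=0$. The fibre over $0$
contains $qA$, and $R$ is nonnegative on all its components. Hence
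$R\cdot A\le p\kappa$. In particular, $A$ meets the exceptional locus in at
most $p\kappa$ points. Moreover $A^2\le0$, so
\[
\eu(A)\ge2\chi(\cO_A)=-A^2-K_X\cdot A\ge3-p\kappa .
\]
Thus $\eu(\{f=0\}\setminus\{g=0\})\ge3-2p\kappa$. The same argument applies
to $g$. It follows that $\eu(U)\le2(p+q)\kappa\le4q\kappa$.
\end{proof}

\begin{Lemma}\label{average}
The components with $R\cdot B\le\kappa b/6$ have total degree at most $17q$.
\end{Lemma}

\begin{proof}
Let $J=\{j:\mu_j\ge p\}$, so that $|J|\le q\kappa$. Put
$\kappa'=\frac1d\sum_{j\in J}\mu_j$. We first show that $\kappa'\ge\kappa/3$.

Let $m_k$ be the sum of the $\mu_j$ over the base points lying on exactly $k$
exceptional curves, for $k=0,1,2$. The base points in $\bfP^2$ belong to $J$,
so $m_0\le\kappa'd$. Let $E_j$ be the exceptional curve of the point $j$. The
inequality $F\cdot E_j\ge0$ reads
\begin{equation}\label{prox}
\mu_j\ge\sum_{j'\text{ on }E_j}\mu_{j'} .
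\end{equation}
Summing over $j$ gives $m_0+m_1+m_2\ge m_1+2m_2$, that is, $m_2\le m_0$.

Suppose that a base point $j'$ lies on $E_j$ and on no other exceptional
curve. In the transformed pencil, one of the members $t=0,\infty$ has
multiplicity exactly $\mu_j$ at $j$. Its transform passes through $j'$ and
does not contain $E_j$. So it has a non-exceptional component through $j'$,
and hence through $j$. This component is counted at least $p$ times, so
$j\in J$. Now \eqref{prox} gives $m_1\le\kappa'd$. Altogether
$\kappa\le3\kappa'$.

The class $Z=\kappa'H-\sum_{j\in J}\cE_j$ lies in $F^\perp$, and
$-Z^2\le q\kappa$. Let $B'$ be the sum of the components in question. Then
\[
Z\cdot B'\ge\kappa'\deg B'-R\cdot B'\ge\kappa\deg B'/6 .
\]
Also $-B'^2\le\sum Q(B)\le8q\kappa$ by Lemma \ref{euler}. The Cauchy--Schwarz
inequality on $F^\perp$ gives $\deg B'\le6\sqrt8\,q<17q$.
\end{proof}

The next inequality is of the same kind as the multisection inequality in
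\cite[\S3]{Poi}. We include a proof.

\begin{Lemma}\label{height}
We have $\displaystyle\sum_B\frac{b\,(1-b/d)^2}{Q(B)}\le n$.
\end{Lemma}

\begin{proof}
Let $L$ be a general line. Let $Y$ be the minimal resolution of the
normalization of $X\times_{\bfP^1}L$. The map $\varphi:Y\to X$ has degree $d$,
and the diagonal is a section $\Sigma$ of $Y\to L$.

Consider a point of $L$. If it lies on a multiple component of a fibre, then
$L$ crosses this component transversally at a general point. The fibre
product is locally $v^m=v'^m$, and $\varphi$ is unramified at the
corresponding point of $\Sigma$. At the other points of $L$ the map $t$ is a
submersion, and $\varphi$ is ramified along the fibre with the same index as
$t|_L$. The critical points of $t|_L$ of this second kind are zeros of
$qg\,df-pf\,dg$, a section of $\Omega^1_L(p+q)$. So there are at most $n$ of
them, counted with multiplicity. Hence $K_Y\cdot\Sigma\le n-3$, and
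$\Sigma^2\ge1-n$.

The class $Z=\Sigma-\varphi^*H/d$ is orthogonal to the fibres, and
$-Z^2=-\Sigma^2+1/d\le n$. As $C$ is reduced, $t|_L$ is unramified at each
$P\in L\cap B$. So the fibre of $Y$ over $P$ contains a copy $B_P$ of $B$ with
\[
B_P^2=-Q(B),\qquad Z\cdot B_P=1-b/d .
\]
The $d$ curves $B_P$, for $P\in L\cap C$, are disjoint. Bessel's inequality
on the orthogonal complement of a fibre gives the assertion.
\end{proof}

We also use the Wronskian, or extactic, argument of Lagutinskii and Pereira
\cite{Per}.

\begin{Lemma}\label{wronski}
Let $D\ge1$ and $N=\binom{D+3}3$. The components $B$ for which $\Gamma_B$
lies on a surface of degree $D$ have total degree at most $2N^2q$.
\end{Lemma}

\begin{proof}
If $p\le D$, then $d\le Dq$ and there is nothing to prove. Let $p>D$, and let
$\phi_1,\dots,\phi_N$ be the monomials of degree at most $D$ in $x,y,z$. The
polynomial
\[
W=\det\bigl(\xi^{i-1}\phi_j\bigr)_{1\le i,j\le N}
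\]
is homogeneous of degree at most $ND+\binom N2(n-1)\le2N^2q$.

If $\Gamma_B$ lies on a surface of degree $D$, the $\phi_j$ are linearly
dependent on the $\xi$-invariant curve $\Gamma_B\cap\{u=1\}$. So $W$ vanishes
on $B$.

If $W$ were zero, the $\phi_j$ would be linearly dependent on the general
$T_c$. But the closure of $T_c$ is the reduced complete intersection $f=u^p$,
$g=cu^q$. Its ideal contains no nonzero form of degree less than $p$.
\end{proof}

\begin{Proposition}\label{large}
There is an absolute constant $\Delta$ such that at most $1+q/10$ components
have degree greater than $\Delta$.
\end{Proposition}

\begin{proof}
Put $D=3\cdot10^6$, $N=\binom{D+3}3$ and $\Delta=50(17+2N^2)$. Among the
components with $b>\Delta$, discard the following.
\begin{itemize}
\item Those with $b>d/2$. There is at most one.
\item Those with $\theta(B)>200\kappa$. There are at most $q/25$, by Lemma
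\ref{euler}.
\item Those with $b\le d/2$ and $b>200\,Q(B)$. There are at most $q/25$, by
Lemma \ref{height}.
\item Those with $R\cdot B\le\kappa b/6$. There are at most $17q/\Delta$, by
Lemma \ref{average}.
\end{itemize}
A remaining component satisfies $\Delta<b\le200^2\kappa$. Therefore
\[
2\gamma(B)>R\cdot B-3b-\theta(B)
\ge\kappa b\Bigl(\frac16-\frac3\kappa-\frac{200}b\Bigr)\ge\frac{\kappa b}{12},
\]
and so $\gamma(B)>b^2/(24\cdot200^2)>3b^2/D$.

By Castelnuovo's bound \cite{Har}, an irreducible nondegenerate curve of
degree $m$ in $\bfP^{N-1}$ has geometric genus at most $m^2/(2N-4)$. If
$\Gamma_B$ lay on no surface of degree $D$, we could apply this to its $D$-th
Veronese image. As $N-2\ge D^3/6$, we would get $\gamma(B)\le3b^2/D$. Hence
$\Gamma_B$ lies on a surface of degree $D$. By Lemma \ref{wronski}, at most
$2N^2q/\Delta$ components remain. The total is at most
$1+2q/25+q/50=1+q/10$.
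\end{proof}

\subsection{End of the proof}
Take $\Delta$ from Proposition \ref{large}, and put $q_0=8c_\Delta+1$. Assume
that $q\ge q_0$ and $r>q$. By Lemma \ref{lines}, $C$ contains at most $p$
lines. By Proposition \ref{small}, it therefore has at most
$(p+n+c_\Delta)/2$ components of degree at most $\Delta$. Hence
\[
r\le\frac{p+n+c_\Delta}2+1+\frac q{10}
=p+\frac{3q}5+\frac{c_\Delta}2\le p+\frac{2q}3 .
\]
This proves (2). The last assertion of the theorem is shown by the following
example. \qed

\begin{Example}
Let $f=xy^{p-1}$, and let $g_q(x,y)$ be a general form of degree $q$. Then
$f^q-g_q^p$ is square-free. Let $g_{q-1}$ be a factor of it of degree $q-1$,
and put $g=g_q+zg_{q-1}$.

The order of $f^q$ along $x=0$ is prime to $p$. So $f^q-cg^p$ is irreducible
in $\bfC(x,y)[z]$ for every $c\ne0$. Its content is $1$ for general $c$, and
it is $g_{q-1}$ for $c=1$. Thus $C$ is reduced and primitive, of component
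type $\{1^{q-1},d-q+1\}$.
\end{Example}

\end{document}
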